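\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lk}{{\rm lk}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Conway-Gordon identities]{Conway-Gordon identities for intrinsically knotted or completely 3-linked graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spatial graph, Conway-Gordon theorem, Heawood family, $Y\triangle$-exchange, $4$-flat graph}

\begin{abstract}
Hanaki, Nikkuni, Taniyama and Yamazaki proved that the twenty graphs related to $K_7$ by $\triangle Y$- and $Y\triangle$-exchanges are intrinsically knotted or completely $3$-linked. We strengthen this alternative to an identity over the integers, from which it follows modulo every prime, with a unique $3$-component link. We also prove an identity without link terms for all $58$ graphs related to $K_{3,3,1,1}$. Finally we give a graph which is not $4$-flat and for which the alternative fails. Hence these $78$ graphs are not the only excluded minors for $4$-flatness.
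\end{abstract}

\maketitle

\section{Introduction}

All graphs below are finite and all maps are piecewise linear. A {\it spatial embedding} of a graph $G$ is an embedding $f$ of $G$ into the $3$-sphere. We write $\Gamma(G)$ for the set of cycles of $G$, and $\Gamma^{(n)}(G)$ for the set of unions of $n$ pairwise disjoint cycles. The linking number is written $\lk$, and $a_2$ is the coefficient of $z^2$ in the Conway polynomial. The {\it family} of $G$ consists of the graphs reached from $G$ by $\triangle Y$-exchanges and $Y\triangle$-exchanges. The former replaces the edges of a triangle $uvw$ by a new vertex $x$ and the edges $xu,xv,xw$, and the latter is its inverse. The families of $K_6$ and $K_7$ are the {\it Petersen family} and the {\it Heawood family}.

Conway-Gordon \cite{CG} proved that the sum of $a_2$ over the Hamiltonian cycles of a spatial $K_7$ is odd. Thus $K_7$ is {\it intrinsically knotted} (IK): each of its spatial embeddings contains a nontrivial knot. Six of the twenty graphs in the Heawood family are not IK \cite{FN,GMN,HNTY}, and they are exactly those with $\Gamma^{(3)}(G)\neq\emptyset$. Hanaki-Nikkuni-Taniyama-Yamazaki \cite{HNTY} showed that all twenty are nevertheless {\it intrinsically knotted or completely $3$-linked} (I(K or C3L)), and minor-minimal for this property. The property means that every spatial embedding contains a nontrivial knot or a $3$-component link with no split $2$-component sublink. Their case analysis finds a knot with odd $a_2$ or a $3$-component link with three odd linking numbers.

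Integral versions of the Conway-Gordon theorem were given by Nikkuni \cite{N} and Morishita-Nikkuni \cite{MN}. Nikkuni-Taniyama \cite{NT} showed how to carry such formulas along $\triangle Y$-exchanges, which covers the fourteen IK graphs. Flapan-Mattman-Mellor-Naimi-Nikkuni \cite[\S4]{survey} asked whether the remaining six have an integral formula. Our first result supplies one which contains the alternative of \cite{HNTY}.

\begin{Theorem}\label{main1}
Let $G$ be in the Heawood family. For each $\lambda\in\Gamma^{(3)}(G)$ choose any two of its three cycles, and call their union $\lambda^*$. Then there is a map $\omega:\Gamma(G)\to\Z$ such that every spatial embedding $f$ of $G$ satisfies
\[
\sum_{\gamma\in\Gamma(G)}\omega(\gamma)\,a_2(f(\gamma))+\sum_{\lambda\in\Gamma^{(3)}(G)}\lk(f(\lambda^*))^2=1 .
\]
\end{Theorem}

Suppose that all $a_2(f(\gamma))$ were even and that every $f(\lambda)$ had a sublink with even linking number. Choosing these sublinks would make the left side even, so we recover the result of \cite{HNTY}. More precisely, the following holds, where congruence modulo $0$ means equality.

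\begin{Theorem}\label{main2}
Let $f$ be a spatial embedding of a graph $G$ in the Heawood family, and let $p$ be a prime or $0$. Suppose that $a_2(f(\gamma))\equiv0\pmod p$ for all $\gamma\in\Gamma(G)$. Then there is $\lambda_0\in\Gamma^{(3)}(G)$ such that the three linking numbers of $f(\lambda_0)$ are $\pm1$ modulo $p$. For every other $\lambda\in\Gamma^{(3)}(G)$, the three linking numbers of $f(\lambda)$ are $0$ modulo $p$.
\end{Theorem}

We next turn to the family of $K_{3,3,1,1}$, which has $58$ members. Kohara-Suzuki \cite{KS} found that the Hamiltonian sum of $a_2$ for $K_{3,3,1,1}$ takes both parities. Foisy \cite{F} proved by another method that this graph is IK, and Hashimoto-Nikkuni \cite{HN} obtained an inequality $\sum\omega(\gamma)a_2(f(\gamma))\ge1$ for it and its $25$ descendants under $\triangle Y$-exchanges. Goldberg-Mattman-Naimi \cite{GMN} showed by computer that the other $32$ members are IK; see \cite{MP} for the current state of such results. An integral formula for these $32$ graphs is asked for in \cite[\S5]{survey}. We obtain an equality for the whole family.

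\begin{Theorem}\label{main3}
Let $G$ be in the family of $K_{3,3,1,1}$. Then there is a map $\omega:\Gamma(G)\to\Z$ such that every spatial embedding $f$ of $G$ satisfies
\[
\sum_{\gamma\in\Gamma(G)}\omega(\gamma)\,a_2(f(\gamma))=1 .
\]
\end{Theorem}

In particular, $G$ has a fixed set of cycles over which the sum of $a_2$ is always odd. This appears to be new even for $K_{3,3,1,1}$.

A graph is {\it $4$-flat} if the complex obtained by attaching a disk along each cycle embeds in ${\mathbb R}^4$. Van der Holst \cite{H} showed that the $78$ graphs above are not $4$-flat. His conjectures predict that they are the only excluded minors for $4$-flatness; see Georgakopoulos-Winter \cite[Conjecture 1.1]{GW}. That would make every graph which is not $4$-flat I(K or C3L). Our last result shows that the alternative does not extend so far.

\begin{Theorem}\label{main4}
Let $Q$ be the graph on $\Z_{11}$ in which $i$ is adjacent to $i\pm1$ and $i\pm3$. Then $Q$ is neither $4$-flat nor I(K or C3L). In particular, $4$-flatness has an excluded minor outside the families of $K_7$ and $K_{3,3,1,1}$.
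\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item For the fourteen IK graphs, Theorem \ref{main1} can be read off from earlier work. If $s_n$ is the sum of $a_2$ over the $n$-cycles of a spatial $K_7$, the formulas of \cite{MN} give $s_7-2s_6+2s_5=1$, and \cite{NT} transfers this to the descendants.
\item The proofs construct $\omega$, but we do not tabulate it. From the computer work of \cite{GMN} we use only the enumeration quoted in Lemma \ref{roots}.
\end{enumerate}
\end{Remark}

Section 2 introduces edge lengths which are compatible with both exchanges, and studies the shortest cycles. Section 3 expresses products of their linking numbers by $a_2$. Theorems \ref{main1} and \ref{main2} are proved in Section 4, Theorem \ref{main3} in Section 5, and Theorem \ref{main4} in Section 6.

\section{Shortest cycles and $\triangle Y$-exchanges}

In this section $G$ belongs to the Heawood family or to the family of $K_{3,3,1,1}$. We put $(k,c)=(3,3)$ in the first case and $(k,c)=(4,2)$ in the second. Both exchanges preserve intrinsic linking, so $G$ has a minor in the Petersen family \cite{RST}. In particular $G$ is not planar.

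We write $G[U]$ for the subgraph induced by a vertex set $U$. For a vertex set or subgraph $H$, the graph $G-H$ is obtained by deleting the vertices of $H$. The first Betti number is $\beta$ and the Euler characteristic is $\chi$. A path may be a single vertex.

We shall give each edge a {\it length} $\ell(e)\in\{1,\dots,k-1\}$ and the {\it weight} $\rho(e)=k-\ell(e)$. A cycle of length $2k$ is called a {\it cell}. Let $h(U)$ be the total weight of the edges with exactly one end in $U$.

\begin{Proposition}\label{length}
The lengths can be chosen so that the following hold.
\begin{enumerate}
\item The length of every cycle is even and at least $2k$.
\item The weights of the edges at each vertex sum to $2k$.
\item Two distinct cells are disjoint or meet in a path.
\item Each edge $e$ lies on $2+c\rho(e)$ cells, and there are $2ck+3-\chi(G)$ cells.
\item If $\beta(G[U])\ge2$ and $\beta(G-U)\ge2$, then $h(U)>4k$.
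\item If $k=4$, exactly ten edges have weight $2$.
\end{enumerate}
\end{Proposition}

Conditions (1) and (2) resemble Rivin's angle conditions for ideal polyhedra \cite{R}, and systems of cycles satisfying (3) go back to B\"ohme \cite{B}.

We first note some consequences of (1) and (2). The graph is simple, with minimum degree at least $3$. Every triangle is a cell, with weights $1,1,2$ when $k=4$. A path of length less than $k$ with both ends on a cell lies in that cell, since otherwise it would give a cycle of length less than $2k$ with the shorter arc. So cells are induced subgraphs. Summing (2) over $U$ gives
\begin{equation}\label{cut}
h(U)=2k|U|-2\rho(G[U])=2k\chi(G[U])+2\ell(G[U]).
\end{equation}
In particular $h=4k$ on the vertex set of a cell.

\begin{proof}[Proof of Proposition \ref{length}]
In $K_7$ give every edge length $2$. The cells are the $35$ triangles, and the conditions are clear.

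Write $K_{3,3,1,1}$ as the join of $K_{3,3}$ and an edge $qq'$. Give length $2$ to $qq'$ and to the edges of $K_{3,3}$, and length $3$ to the rest. The cells are the $24$ triangles and the nine $4$-cycles of $K_{3,3}$, and (1)--(4) and (6) are immediate. In (5), each side must consist of one of $q,q'$ and a path on three vertices of $K_{3,3}$, and then $h(U)=18$.

Now let $G_Y$ come from $G_\triangle$ by an exchange at $\triangle=uvw$, and suppose that one of the two graphs has suitable lengths. Define lengths on the other by $\ell(xu)=\rho(vw)$ and the two similar equations, keeping the remaining lengths. In either direction $\triangle$ has length $2k$, and
\[
\ell(uv)=\ell(xu)+\ell(xv),\qquad \rho(xu)=\rho(uv)+\rho(uw).
\]
So (2) is preserved. So is (6), as the lengths $3,3,2$ correspond to $1,1,2$.

Each cycle of $G_Y$ corresponds to a unique cycle of $G_\triangle$ with at most one edge in $\triangle$, and they have the same length. A cycle other than $\triangle$ through $uw$ and $wv$ is longer by $2\ell(xw)$ than the one using $uv$ instead. Hence (1) is preserved, and the cells of $G_Y$ correspond bijectively to the cells of $G_\triangle$ other than $\triangle$.

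A cell of $G_Y$ contains at most two of $u,v,w$, and it contains $x$ exactly when it contains two. So, in passing to $G_Y$, the intersection of two cells changes at most by subdividing an edge or attaching an edge at a vertex. Also $\triangle$ meets any other cell in at most a vertex or an edge. Thus disjointness of cells and (3) are preserved. If $N(e)$ is the number of cells through $e$, then $N(xu)=N(uv)+N(uw)-2$, and similarly for $xv,xw$. These equations determine either triple of numbers from the other, so (4) is preserved.

Suppose that $U$ violates (5) in $G_Y$. If $x$ lies on the side containing at most one of $u,v,w$, move it across. This lowers $h$ and lowers neither Betti number. Deleting $x$ now gives a violation in $G_\triangle$.

Conversely, suppose that $U$ violates (5) in $G_\triangle$. We may assume that it contains at least two of $u,v,w$. Then $U'=U\cup\{x\}$ has $h(U')=h(U)\le4k$. It violates (5) unless $u,v,w\in U$ and $\beta(G_Y[U'])=1$. In that case $G_Y[U']$ has $\chi\ge0$ and contains a cycle and a further edge, so \eqref{cut} gives $h(U')>4k$, a contradiction.
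\end{proof}

From now on we fix such lengths. The next lemma is reminiscent of the dichotomial spheres of Melikhov \cite{M}.

\begin{Lemma}\label{sphere}
Let $C$ be a cell. Attaching a disk to $G-C$ along each cell disjoint from $C$ gives a $2$-sphere $S_C$.
\end{Lemma}

\begin{proof}
We use the following fact.
\begin{itemize}
\item[$(*)$] If $\beta(G[U])\ge2$, $h(U)\le4k$ and $G-U$ contains a cycle, then $G-U$ is a cell and $h(U)=4k$.
\end{itemize}
Indeed $\beta(G-U)=1$ by (5), and \eqref{cut} applied to $G-U$ gives the claim.

Put $S=G-C$. The values of $h$ on the components of $S$ are positive and sum to $4k$. By \eqref{cut} and $(*)$, a component containing a cycle has $h\ge4k$. A tree has $h\ge2k$, with equality only for a single vertex. If $S$ were disconnected, it would therefore consist of two vertices, and $G$ would be planar. So $S$ is connected.

Let $d$ be the number of edges between $C$ and $S$. By (2) and (4), a vertex $y$ lies on $\deg y+ck$ cells. By (3), the number of other cells meeting $C$ is the sum of $\chi(C\cap D)$ over all cells $D$, which is
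\[
\sum_{y\in C}(\deg y+ck)-\sum_{e\subset C}(2+c\rho(e))=d+2ck .
\]
Hence the number of cells in $S$ is $2-\chi(G)-d=2-\chi(S)=\beta(S)+1$.

These cells are thus linearly dependent modulo $2$. Take a minimal dependent set, with $m\ge3$ members and union $K$. Then $K$ is connected, $\beta(K)\ge m-1$, and every edge of $K$ is covered at least twice. So the vertex set $U$ of $K$ satisfies
\[
h(U)\le 2k\chi(K)+2\ell(K)\le 2k(2-m)+2km=4k .
\]
By $(*)$ we have $G-U=C$, and equality holds throughout. Thus $K=S$, every edge of $S$ is covered exactly twice, and $m=2-\chi(S)$, so every cell in $S$ occurs.

Gluing the $m$ disks along their edges gives a closed surface, which is connected by minimality. The complex $S_C$ has Euler characteristic $2$ and arises from this surface by identifying vertices. Each identification lowers the Euler characteristic, so there are none and the surface is a sphere.
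\end{proof}

We call the cells disjoint from $C$ the {\it faces} of $S_C$. Since they are cycles, $G-C$ is $2$-connected. If $G-C$ contains $K_4$ then it equals $K_4$, because all four triangles are faces.

\begin{Lemma}\label{connected}
For distinct cells $A$ and $B$, the graph $G-A-B$ is connected.
\end{Lemma}

\begin{proof}
In $S_A$, the graph $B-A$ is an induced path or bounds a face. Shrink this path or face to a point. Two consecutive edges at that point lie on a common face $F$, and by Proposition \ref{length} (3) their other ends are joined by the path $F-B$. So all neighbors of the point lie in one component of $G-A-B$. As $G-A$ is connected, there is no other component.
\end{proof}

Orient every cell. For disjoint cells $A,B$, let $x_{AB}$ be the function $f\mapsto\lk(f(A),f(B))$ on spatial embeddings. The coherently oriented faces of $S_B$ sum to zero, so
\begin{equation}\label{linear}
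\sum_{A\cap B=\emptyset}\pm x_{AB}=0\qquad\text{for every cell }B.
\end{equation}
Here and below, signs and coefficients do not depend on $f$.

\begin{Lemma}\label{span}
For disjoint oriented cycles $\gamma,\gamma'$, the function $\lk(f(\gamma),f(\gamma'))$ is an integer combination of the $x_{AB}$.
\end{Lemma}

\begin{proof}
Counting signed overcrossings in a diagram of $f$ defines a bilinear form on $1$-chains which gives $\lk$ on disjoint cycles. So it is enough to show that $\gamma\otimes\gamma'$ is an integer combination of tensors $A\otimes B$ of disjoint cells. This holds in $K_7$ and $K_{3,3,1,1}$ by splitting along chords, since all their induced cycles are cells.

Replacing $uv$ by $uxv$, and similarly for $vw,wu$, defines a surjection $\Phi:H_1(G_\triangle)\to H_1(G_Y)$ with kernel $\Z\triangle$. Every pair of disjoint cycles of $G_Y$ is the image of such a pair in $G_\triangle$, so the claim passes from $G_\triangle$ to $G_Y$.

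Assume it for $G_Y$, and take $\gamma,\gamma'$ in $G_\triangle$. If one of them is $\triangle$, use Lemma \ref{sphere}. Otherwise apply the claim to $\Phi(\gamma),\Phi(\gamma')$. This shows that $\gamma\otimes\gamma'$ differs from a combination of the required kind by some $\xi=\triangle\otimes z+z'\otimes\triangle$, with $z,z'\in H_1(G_\triangle)$. The coefficient of $e\otimes e'$ in $\xi$ vanishes whenever the edges $e,e'$ meet. Hence $z,z'$ use no edge with exactly one end on $\triangle$, and their multiples of $\triangle$ cancel in $\xi$. So we may take $z,z'\in H_1(G_\triangle-\triangle)$, where they are combinations of faces of $S_\triangle$.
\end{proof}

\section{Disjoint cells and $D_4$-minors}

For integer-valued functions $F,F'$ on the spatial embeddings of a graph, write $F\sim F'$ if $F-F'$ is an integer combination of the functions $a_2(f(\gamma))$. We need two known relations.

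\begin{Lemma}[Nikkuni \cite{N}, Nikkuni-Taniyama \cite{NT}, O'Donnol \cite{O}]\label{Petersen}
For a graph $P$ in the Petersen family, $\sum_{\mu\in\Gamma^{(2)}(P)}\lk(f(\mu))^2\sim1$.
\end{Lemma}

Let $D_4$ be an oriented $4$-cycle $e_1e_2e_3e_4$ with an edge $e_i'$ added parallel to each $e_i$, and put $\delta_i=e_i-e_i'$. For each of its sixteen $4$-cycles $\gamma$, let $\varepsilon(\gamma)$ be $1$ or $-1$ according as $\gamma$ has an even or odd number of primed edges.

\begin{Lemma}[Taniyama-Yasuhara \cite{TY}; see also \cite{F}]\label{D4}
Every spatial embedding $f$ of $D_4$ satisfies
\[
\sum_\gamma\varepsilon(\gamma)a_2(f(\gamma))=\lk(f(\delta_1),f(\delta_3))\,\lk(f(\delta_2),f(\delta_4)).
\]
\end{Lemma}

\begin{proof}
We recall the argument in order to fix the sign. Both sides vanish for a planar embedding. Changing a negative crossing to a positive one adds to $a_2$ the linking number of the smoothed link. If the two strands belong to equal or adjacent $\delta_i$, then two further pairs of parallel edges lie on one component of the smoothing, and the alternating sum vanishes. If they belong to opposite $\delta_i$, bilinearity shows that both sides change by the same amount.
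\end{proof}

Let $A,B,C,D$ be cycles with $A\cap B=C\cap D=\emptyset$. A {\it frame} for $(A,B),(C,D)$ consists of four pairwise disjoint paths $P_{XY}$, where $X\in\{A,B\}$ and $Y\in\{C,D\}$, such that:
\begin{itemize}
\item if $X$ meets $Y$, then $P_{XY}=X\cap Y$;
\item otherwise $P_{XY}$ joins $X$ to $Y$, and its interior avoids the four cycles.
\end{itemize}
Contracting these paths gives a $D_4$-minor whose $2$-cycles are $A,C,B,D$ in order. The contraction preserves the relevant knot and link types. So a frame yields
\begin{equation}\label{frame}
\lk(f(A),f(B))\,\lk(f(C),f(D))\sim0 .
\end{equation}

We shall find frames in the following seven graphs, which we call the {\it roots}.

\begin{Lemma}\label{roots}
\begin{enumerate}
\item {\rm (\cite[\S\S3--4]{HNTY}, \cite{FN})} Each graph in the Heawood family comes from $K_7$, $N_9$ or $N'_{10}$ by $\triangle Y$-exchanges. The last two have spatial embeddings in which every cycle is unknotted.
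\item {\rm (\cite[\S2]{GMN})} Each graph in the family of $K_{3,3,1,1}$ comes by $\triangle Y$-exchanges from one of the four members with no vertex of degree $3$. These are Cousins $1$, $12$, $41$ and $58$, with $8$, $9$, $9$ and $11$ vertices.
\end{enumerate}
\end{Lemma}

The graph $N_9$ consists of an octahedron and a triangle $c_1c_2c_3$, with $c_i$ joined to the $i$th pair of antipodal vertices. The graph $N'_{10}$ has vertex set $\Z_8\cup\{q,q'\}$. Each $i$ is adjacent to $i\pm1$ and $i+4$, the vertex $q$ to the even $i$, the vertex $q'$ to the odd $i$, and $q$ to $q'$. We call three pairwise disjoint cells a {\it triple}.

\begin{Lemma}\label{N}
Let $G$ be $N_9$ or $N'_{10}$. Each element of $\Gamma^{(3)}(G)$ is a triple containing every vertex, and the automorphism group of $G$ is transitive on $\Gamma^{(3)}(G)$.
\end{Lemma}

\begin{proof}
In $N_9$ the elements consist of $c_1c_2c_3$ and two opposite faces of the octahedron. In $N'_{10}$ there are four triangles, each formed by $i$, $i+4$ and one of $q,q'$. Three disjoint cycles must include two triangles. Rotation permutes the four pairs of disjoint triangles transitively. The complement of such a pair $A,B$ is an induced $4$-cycle. It bounds a face of $S_A$ on the side away from $B$, so it is a cell.
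\end{proof}

\begin{Lemma}\label{M}
The root $M$ with $11$ vertices has exactly three triangles $T_i=t_ib_ib_i'$ $(i\in\Z_3)$, which are disjoint, and two more vertices $z,z'$. Its other edges are $zz'$, $zb_i$, $z'b_i'$, $t_ib_{i+1}$ and $t_ib'_{i-1}$.
\end{Lemma}

\begin{proof}
Since $M$ has $22$ edges, it is $4$-regular. Its total weight is $44$, so by Proposition \ref{length} (6) exactly six edges have weight $1$. If two triangles shared an edge, their three edges at one of its ends would weigh at most $4$, and the fourth edge there would weigh at least $4$. This is impossible, so there are at most three triangles.

There is at least one, as otherwise no exchange applies to $M$. For any triangle $T$, the sphere $S_T$ has $8$ vertices, $13$ edges and $7$ faces, so at least two faces are triangles. Hence there are exactly three triangles, they are disjoint, and they contain all edges of weight $1$.

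Let $t_i$ be the vertex of $T_i$ between its edges of weight $1$. The two edges leaving $T_i$ at $t_i$ have weights $3,3$, and those at each other vertex have weights $2,3$. All edges at the remaining vertices $z,z'$ have weight $2$. Each of $z,z'$ has at most one neighbor in each $T_i$. So, after naming $b_i$ and $b_i'$, we have the edges $zz'$, $zb_i$ and $z'b_i'$.

The other six edges have length $1$. As cycles have even length, each joins some $t_i$ to some $b_j$ or $b_j'$. As cycles have length at least $8$, the two at $t_i$ end at $b_j$ and $b'_m$ with $i,j,m$ distinct. The map $i\mapsto j$ is a permutation without fixed points, so we may assume that $j=i+1$.
\end{proof}

Put $R_i=zb_ib_i'z'$, $E=zb_1t_1b_2$ and $E'=z'b_1't_2b_2'$. The faces of $S_{T_3}$ are $T_1$, $T_2$, $R_1$, $R_2$, $E$, $E'$ and $t_1b_2t_2b_1'$. Every triple of $M$ contains a triangle. So, up to rotation of the indices, the triples are
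\begin{equation}\label{triples}
\{T_1,T_2,T_3\},\qquad\{R_1,T_2,T_3\},\qquad\{E,E',T_3\}.
\end{equation}

The next proposition is the heart of the argument.

\begin{Proposition}\label{key}
Let $A,B,C,D$ be four distinct cells of a root $G$ with $A\cap B=C\cap D=\emptyset$. Then $(A,B),(C,D)$ have a frame. Hence $x_{AB}x_{CD}\sim0$.
\end{Proposition}

\begin{proof}
Consider the four intersections $A\cap C$, $B\cap C$, $B\cap D$ and $A\cap D$. Those which are nonempty are disjoint paths. If none is empty we are done. Otherwise, up to symmetry, there are four cases.

\medskip\noindent
{\bf Case 1.} Only $B\cap C$ is empty. By Lemma \ref{connected} we can take for $P_{BC}$ a shortest path from $B-D$ to $C-A$ in $G-A-D$.

\medskip\noindent
{\bf Case 2.} Only $B\cap C$ and $B\cap D$ are empty. In $G-A$, contract the paths $C-A$ and $D-A$ to vertices $y$ and $y'$. Neither $y$ nor $y'$ separates $\{y,y'\}$ from $B$, by Lemma \ref{connected}. No other vertex does so, because $G-A$ is $2$-connected. Menger's theorem gives the two missing paths.

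\medskip\noindent
{\bf Case 3.} Only $B\cap C$ and $A\cap D$ are empty. Put $A'=A-C$, $C'=C-A$, $B'=B-D$ and $D'=D-B$. Take shortest paths from $B'$ to $C'$ in $G-A-D$ and from $A'$ to $D'$ in $G-B-C$, counting edges. If they are disjoint we have a frame. Suppose that they meet, necessarily at a vertex $y$ outside the four cells.

Each of $A\cup C$ and $B\cup D$ has at least four vertices. In $N'_{10}$ and $M$ each has at least five, since no two triangles there share an edge. So $G$ has nine vertices or is $M$, and $y$ is the only vertex outside the four cells. Thus $y$ has neighbors in each of $A',B',C',D'$. As the paths were shortest, no edge joins $B'$ to $C'$ or $A'$ to $D'$.

Let $H=G-A-C$, which is induced by $B\cup D$ and $y$. In $S_A$, one region of $H$ contains $C'$, and the other regions are faces. The boundary $L$ of this region consists of the edges lying on only one cell of $H$. So $L$ also bounds the region of $H$ containing $A'$ in $S_C$. It is not a face of $S_A$, hence not a triangle.

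We claim that $L$ is the union of two paths from $y$ to an end $j$ of $B\cap D$, one with interior in $B'$ and one with interior in $D'$. Call them $L_B$ and $L_D$.

If $G$ has nine vertices, then $B$ and $D$ are triangles sharing an edge. The vertices $B'$ and $D'$ are both adjacent to $y$. They are not adjacent to each other, since $G-A$ contains no $K_4$. So every region of $H$ is a triangle or has the claimed form.

If $G=M$, then $B\cup D$ is a theta graph on five vertices. It is induced, since a further edge would give two triangles on these five vertices. Also $y$ has degree $4$, so its only neighbors in $H$ are one vertex of $B'$ and one of $D'$. Both regions other than $B$ and $D$ then have the claimed form.

Since no edge joins $B'$ to $C'$, the path $L_B$ lies on a single face $F$ of $S_A$ which meets $C'$. Likewise $L_D$ lies on a face $F'$ of $S_C$ which meets $A'$. The path $F\cap F'$ contains $y$ and $j$ and avoids $A'\cup C'$. It must therefore contain both $L_B$ and $L_D$, which is absurd.

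\medskip\noindent
{\bf Case 4.} At least three are empty. We may assume that $\{A,C,B\}$ and $\{A,C,D\}$ are triples. Then neither contains every vertex, so $G=M$. By \eqref{triples} we may assume that $\{A,C\}=\{T_2,T_3\}$ and $\{B,D\}=\{T_1,R_1\}$. A frame for $(T_1,T_2),(R_1,T_3)$ is given by the edges $b_1b_1'$, $t_1b_3'$, $zb_2$, $t_2b_3$. A frame for $(T_1,T_3),(R_1,T_2)$ is given by $b_1b_1'$, $t_1b_2$, $zb_3$, $t_3b_2'$.
\end{proof}

For each triple $\lambda=\{A,B,C\}$, fix an ordering and put $\tau_\lambda=x_{AB}x_{BC}$.

\begin{Proposition}\label{algebra}
Let $G$ be a root.
\begin{enumerate}
\item Up to sign and $\sim$, the function $\tau_\lambda$ is independent of the ordering.
\item $x_{AB}^2\sim\sum\pm\tau_\lambda$, summed over the triples containing $A$ and $B$.
\item $1\sim\sum_\lambda c_\lambda\tau_\lambda$ for some integers $c_\lambda$.
\end{enumerate}
\end{Proposition}

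\begin{proof}
Let $A$ and $C$ be distinct cells disjoint from $B$. Multiply relation \eqref{linear} for $C$ by $x_{AB}$. By Proposition \ref{key}, every term $x_{AB}x_{CD}$ with $D\ne A,B$ is $\sim0$. Hence $x_{AB}x_{BC}\sim0$ if $A$ meets $C$, and $x_{AB}x_{BC}\sim\pm x_{AB}x_{AC}$ otherwise. This gives (1). Multiplying relation \eqref{linear} for $B$ by $x_{AB}$ now gives (2).

So every product of two of the functions $x_{AB}$ is equivalent to an integer combination of the $\tau_\lambda$. Lemma \ref{Petersen}, applied to a minor of $G$, shows that $1$ is equivalent to a sum of squares of linking numbers in $G$. Lemma \ref{span} then gives (3).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We recall a construction from \cite[\S2]{HNTY} and \cite{NT}. Given a spatial embedding $f$ of $G_Y$, thicken the image of the $Y$ to a disk with $f(u),f(v),f(w)$ on its boundary, and replace the $Y$ by that boundary. This gives a spatial embedding $\varphi(f)$ of $G_\triangle$. In it $\triangle$ is unknotted and has linking number $0$ with every disjoint cycle. Every knot or link not having $\triangle$ as a component is isotopic to the corresponding one in $f(G_Y)$.

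\begin{proof}[Proofs of Theorems \ref{main1} and \ref{main2}]
The graph $K_7$ has no triple, so $1\sim0$ by Proposition \ref{algebra}. This is Theorem \ref{main1} for $K_7$, and it shows that the hypothesis of Theorem \ref{main2} never holds there.

Let $G$ be $N_9$ or $N'_{10}$. By Lemma \ref{N}, two distinct triples share at most one cell. So the square of each of the three linking numbers of $\lambda$ is equivalent to $\pm\tau_\lambda$. For the given choice of the $\lambda^*$, we therefore have integers $d_\lambda$ with
\begin{equation}\label{almost}
1\sim\sum_\lambda d_\lambda\,\lk(f(\lambda^*))^2 .
\end{equation}

Suppose that $f$ and $p$ are as in Theorem \ref{main2}. Equivalent functions then take congruent values at $f$. So the three linking numbers of each $f(\lambda)$ are all zero or all nonzero modulo $p$. By \eqref{almost}, they are nonzero for some $\lambda_0$. If $\lambda\ne\lambda_0$, we can choose two cells from $\lambda$ and two from $\lambda_0$ so that all four are distinct. Proposition \ref{key} then shows that the linking numbers of $f(\lambda)$ vanish modulo $p$. Thus
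\begin{equation}\label{one}
d_{\lambda_0}\,\lk(f(\lambda_0^*))^2\equiv1\pmod p .
\end{equation}

Apply this with $p=0$ to a knotless embedding from Lemma \ref{roots}. We get $d_{\lambda_0}=1$. Composing the embedding with automorphisms and using Lemma \ref{N}, we get $d_\lambda=1$ for every $\lambda$. Now \eqref{almost} is Theorem \ref{main1} for $G$. Since $\lambda_0^*$ was arbitrary, \eqref{one} completes the proof of Theorem \ref{main2} for $G$.

It remains to pass from $G_\triangle$ to $G_Y$. Inductively, all elements of $\Gamma^{(3)}(G_\triangle)$ are triples. Every element of $\Gamma^{(3)}(G_Y)$ comes from one of them which does not contain $\triangle$, so it is a triple, and this correspondence is bijective. Transfer the choices $\lambda^*$ from $G_Y$ to $G_\triangle$. For a triple containing $\triangle$, choose a pair containing $\triangle$. Evaluating the identity for $G_\triangle$ at $\varphi(f)$ gives the identity for $G_Y$. Theorem \ref{main2} for $f$ follows in the same way from the statement for $\varphi(f)$, whose triple $\lambda_0$ cannot contain $\triangle$.
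\end{proof}

\section{Proof of Theorem \ref{main3}}

\begin{Lemma}\label{kill}
Let $\lambda=\{C_1,C_2,C_3\}$ be a triple of a root. Suppose that a cycle $\gamma$ separates the faces $C_1$ and $C_2$ in $S_{C_3}$, and that $(C_1,C_2),(\gamma,C_3)$ have a frame. Then $\tau_\lambda\sim0$.
\end{Lemma}

\begin{proof}
The cycle $\gamma$ is a signed sum of the faces $F$ on the side containing $C_1$. So \eqref{frame} gives $\sum_F\pm x_{C_1C_2}x_{FC_3}\sim0$. The terms with $F\ne C_1$ are $\sim0$ by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We must show that $1\sim0$. By means of $\varphi$ it is enough to treat the roots. By Proposition \ref{algebra} it is enough to show that $\tau_\lambda\sim0$ for every triple. The root with eight vertices has none.

In $M$, take $\gamma=zz'b_1't_1b_2$. One side of $\gamma$ in $S_{T_3}$ consists of $T_1$, $R_1$ and $E$, and $\gamma$ meets each of $T_1,R_1,E,T_2,E'$ in a path. For each triple in \eqref{triples}, the edges $b_1t_3$ and $t_2b_3$ complete a frame as in Lemma \ref{kill}.

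Now let $G$ have nine vertices, and let $\lambda=\{C_1,C_2,C_3\}$ be a triple. It consists of triangles, which are joined to each other by $13$ edges. Since $h=16$ on each $C_i$, the edges between any two of them have total weight $8$. No $G-C_i$ contains $K_4$, so a vertex sends at most two edges to another of the triangles. Two such edges lie in a triangle, so in any case the weight sent is at most $3$. The total weight leaving $C_i$ at a vertex is $5$ or $6$. Hence every vertex sends weight $2$ or $3$ to each of the other two triangles.

We may assume that at least five edges join $C_1$ to $C_2$. They have maximum degree $2$ and contain no $4$-cycle, since that would give $K_4$. So they form a path $v_1u_1v_2u_2v_3u_3$ with $u_i\in C_1$ and $v_i\in C_2$, possibly closed up by $u_3v_1$.

The cycle $u_1v_2v_3u_3$ surrounds $u_2$ in $S_{C_3}$. It separates $C_1$ from $C_2$, meets each in an edge, and misses $u_2$ and $v_1$. So Lemma \ref{kill} applies if $u_2$ and $v_1$ are joined to $C_3$ by disjoint edges. Using the cycle $v_1u_1u_2v_3$, the same holds for $u_3$ and $v_2$.

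Suppose that the lemma never applies. Then $u_2$ and $v_1$ have the same unique neighbor $z_1$ in $C_3$, and $u_3$ and $v_2$ have the same unique neighbor $z_2$. If $u_3v_1$ is an edge, then by symmetry $u_1$ and $v_3$ also have unique neighbors in $C_3$. This accounts for only $12$ edges, a contradiction.

Otherwise the five weights along the path sum to $8$, and two consecutive ones sum to at most $3$. So they are $2,1,2,1,2$. The four triangles along the path show that $v_1v_2$, $v_2v_3$, $u_1u_2$ and $u_2u_3$ have weight $1$. Hence each of $v_1,v_2,u_2,u_3$ sends weight $3$ to $C_3$. Thus $z_1\ne z_2$, and neither has a further neighbor in $C_1\cup C_2$. So in $C_3$ the vertices $u_1$ and $v_3$ are adjacent only to the third vertex. This accounts for only $11$ edges, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main4}}

\begin{proof}[Proof of Theorem \ref{main4}]
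The map $(m,n)\mapsto m+3n$ identifies $Q$ with the square grid modulo the lattice generated by $a=(3,-1)$ and $b=(-1,4)$. So $Q$ lies on a torus. Embed this torus in the standard way, with $a$ a meridian and $b$ a preferred longitude, and let $f$ be the resulting spatial embedding of $Q$.

A knotted cycle would have class $ra+sb$ with $r,s$ coprime and $|r|,|s|\ge2$. It would have at least $|3r-s|+|4s-r|$ edges. This is at least $2|r|+3|s|\ge12$ if $rs>0$, and it equals $4|r|+5|s|$ if $rs<0$. Since $Q$ has $11$ vertices, $f(Q)$ contains no nontrivial knot. Also $Q$ has no triangle, so $\Gamma^{(3)}(Q)=\emptyset$. Thus $Q$ is not I(K or C3L). No minor of $Q$ is I(K or C3L) either \cite[\S2]{HNTY}, so none of the $78$ graphs is a minor of $Q$.

To see that $Q$ is not $4$-flat we use van Kampen's parity argument \cite{vK}. Consider the cycles
\[
A=[0\ 1\ 2\ 3],\quad B=[0\ 3\ 6\ 9\ 1],\quad C=[0\ 3\ 6\ 7\ 10],\quad F=[0\ 1\ 4\ 3],
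\]
and denote translation by $i\in\Z_{11}$ by a subscript. Let $Z$ consist of the $77$ translates of the following pairs of disjoint cycles:
\[
\{A,A_5\},\ \{B,B_4\},\ \{C,C_2\},\ \{F,F_5\},\ \{A,F_5\},\ \{B,F_4\},\ \{C,F_1\}.
\]
The partners of $A,B,C,F$ in $Z$ are as follows.
\[
\begin{array}{ll}
A:&[5\ 6\ 7\ 8],\ [6\ 7\ 8\ 9],\ [5\ 6\ 9\ 8];\\
B:&[4\ 7\ 10\ 2\ 5],\ [7\ 10\ 2\ 5\ 8],\ [4\ 5\ 8\ 7];\\
C:&[2\ 5\ 8\ 9\ 1],\ [9\ 1\ 4\ 5\ 8],\ [1\ 2\ 5\ 4];\\
F:&[5\ 6\ 9\ 8],\ [6\ 7\ 10\ 9],\ [6\ 7\ 8\ 9],\ [7\ 10\ 2\ 5\ 8],\ [10\ 2\ 5\ 6\ 9].
\end{array}
\]
In each row every edge occurs an even number of times.

Let $X$ be $Q$ with a disk $D_\gamma$ attached along each cycle $\gamma$. For a map $g:X\to{\mathbb R}^4$ in general position, put
\[
\nu(g)=\sum_{\{\gamma,\gamma'\}\in Z}\left|g(D_\gamma)\cap g(D_{\gamma'})\right|\pmod2 .
\]
During a generic homotopy, a term changes parity exactly when the boundary of one disk passes through the other disk. An edge passing through $D_\gamma$ lies on an even number of partners of $\gamma$. So $\nu(g)$ does not depend on $g$, and it would be $0$ if $X$ embedded in ${\mathbb R}^4$.

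Now place $Q$ in ${\mathbb R}^3\times\{0\}$ by $f$, and map the disks generically into the upper half-space. Each term is then congruent to $\lk(f(\gamma),f(\gamma'))$. The translates of $F$ bound squares of the grid, so they contribute $0$. The cycles $A$, $B$ and $C$ have classes $a$, $b$ and $a+b$. Hence the translates of $\{A,A_5\}$ and $\{B,B_4\}$ contribute $0$, while the eleven translates of $\{C,C_2\}$ are Hopf links. So $\nu(g)=1$, and $Q$ is not $4$-flat.
\end{proof}

\begin{Remark}
Van der Holst \cite{H} conjectured that a graph is $4$-flat exactly when its Colin de Verdi\`ere invariant $\mu$ is at most $5$, and that the $78$ graphs are the excluded minors for $\mu\le5$. By Theorem \ref{main4}, the first conjecture fails if $\mu(Q)\le5$, and the second fails otherwise. We have not determined $\mu(Q)$.
\end{Remark}

\end{document}
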